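\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\esslim}{\operatornamewithlimits{ess\,lim}}
\newcommand{\esssup}{\operatorname{ess\,sup}}
\newcommand{\essinf}{\operatorname{ess\,inf}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
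\title{On uniform decay of entropy solutions to multidimensional conservation laws with continuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a scalar conservation law with merely continuous flux we prove, under a sharp qualitative nonlinearity condition, that entropy solutions converge in $L^\infty(\R^n)$ to the uniform mean value of the initial data. If the flux is nonlinear in some directions only, we obtain a decay rate in the uniformly local $L^1$-norm, for data satisfying a sharp growth condition.
\end{abstract}

\section{Introduction}
Let $\Pi=(0,+\infty)\times\R^n$. This paper deals with the long time behavior of solutions to the Cauchy problem
\begin{equation}\label{1}
u_t+\div_x\varphi(u)=0 \ \mbox{ in } \Pi, \qquad u(0,\cdot)=u_0\in L^\infty(\R^n).
\end{equation}
No regularity of the flux $\varphi:\R\to\R^n$ is assumed beyond continuity. Solutions are understood in the sense of Kruzhkov \cite{Kr}.

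\begin{definition}
A function $u\in L^\infty(\Pi)$ is an entropy solution (e.s.) of (\ref{1}) if
$$
|u-k|_t+\div_x[\sign(u-k)(\varphi(u)-\varphi(k))]\le 0 \ \mbox{ in } \D'(\Pi)
$$
for every $k\in\R$, and $\esslim\limits_{t\to0+}u(t,\cdot)=u_0$ in $L^1_{loc}(\R^n)$.
\end{definition}

Every e.s. has a representative in $C([0,+\infty),L^1_{loc}(\R^n))$ by \cite[Corollary~7.1]{PaTr}, and we work with this representative. Uniqueness may fail when $n>1$, see \cite{KrPa}. Our results apply to every e.s.

Decay in the integral mean is known for periodic data \cite{ChF,Daf,PaPer} and for almost periodic data \cite{PaAP}. For localized data Panov used the norm
$$
\|u\|_X=\sup_{x\in\R^n}\int_{B_1(x)}|u(z)|dz,
$$
where $B_R(x)$ is the open ball with center $x$ and radius $R$, and obtained the following result.

\begin{theorem}[\cite{Pa}]\label{thP}
Let $\meas\{|u_0|>\lambda\}<\infty$ for all $\lambda>0$, and let the vector $\varphi$ be affine on no interval of the form $(0,\delta)$ or $(-\delta,0)$. Then $\|u(t,\cdot)\|_X\to0$ as $t\to+\infty$.
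\end{theorem}

In \cite{PaPert} this was extended, in the same norm, to sums of such data and periodic functions. Decay in $L^\infty$ was established by Silvestre \cite{Si} for integrable and for periodic data. He assumes that $\varphi\in C^2$ and that the flux satisfies at least the quantitative condition
\begin{equation}\label{pow}
\meas\{v: \ |\tau+\xi\cdot\varphi'(v)|<\varepsilon\}\le C\varepsilon^\alpha, \quad \tau^2+|\xi|^2=1,
\end{equation}
on the range of the solution. Serre and Silvestre \cite{SS} proved the optimal $L^1$--$L^\infty$ estimate for the multidimensional Burgers equation and left open its extension to monomial and general fluxes.

We show that uniform decay requires neither smoothness, nor a condition like (\ref{pow}), nor any structure of the data other than a mean value. For $g\in L^\infty(\R^n)$ put
$$
M^+(g)=\limsup_{R\to\infty}\sup_{x\in\R^n}\frac1{|B_R|}\int_{B_R(x)}g(z)dz, \qquad M^-(g)=-M^+(-g).
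$$
If these numbers coincide, their common value is called the \emph{uniform mean} of $g$. Periodic and Bohr almost periodic functions, the data of Theorem~\ref{thP}, and all their sums have a uniform mean. We count the nonlinear directions of the flux to the right of a point $M$ by
$$
d^+(M)=n-\dim\{\xi\in\R^n: \ \xi\cdot\varphi \mbox{ is affine on } (M,M+\delta) \mbox{ for some } \delta>0\},
$$
and define $d^-(M)$ in the same way with the intervals $(M-\delta,M)$. Our main result is the following.

\begin{theorem}\label{thA}
Let $u$ be an e.s. of (\ref{1}) and $M^\pm=M^\pm(u_0)$. If $d^+(M^+)=n$, then $\esssup u(t,\cdot)\to M^+$ as $t\to+\infty$. If $d^-(M^-)=n$, then $\essinf u(t,\cdot)\to M^-$. In particular, if $u_0$ has the uniform mean $M$ and $d^+(M)=d^-(M)=n$, then
\begin{equation}\label{dec}
\lim_{t\to+\infty}\|u(t,\cdot)-M\|_\infty=0.
\end{equation}
\end{theorem}

The hypothesis on the flux in Theorem~\ref{thP} says that the number $d=\min(d^+(0),d^-(0))$ is positive. Under this same hypothesis we obtain a rate of decay and a wider class of data. Let
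$$
p_\lambda(R)=\sup_{x\in\R^n}\meas\{z\in B_R(x): \ |u_0(z)|>\lambda\}.
$$

\begin{theorem}\label{thB}
For every $\lambda>0$ there are $\lambda'\in(0,\lambda)$ and $C,t_*>0$, depending only on $\varphi$, $\lambda$ and $\|u_0\|_\infty$, such that every e.s. of (\ref{1}) satisfies
$$
\|(|u(t,\cdot)|-\lambda)^+\|_X\le Ct^{-d}p_{\lambda'}(t), \quad t\ge t_*.
$$
Consequently, $\|u(t,\cdot)\|_X\to0$ whenever $p_\lambda(R)=o(R^d)$ as $R\to\infty$ for all $\lambda>0$.
\end{theorem}

Theorem~\ref{thP} is the case of bounded functions $p_\lambda$. For integrable data the time of decay is explicit. Let $D(\lambda)$ be the volume of the convex hull of the arc $\{(v,\varphi(v)): \lambda/2\le v\le\lambda\}\subset\R^{n+1}$.

\begin{theorem}\label{thC}
Let $u$ be an e.s. of (\ref{1}) with $u_0\in L^1\cap L^\infty$, and let $\lambda>0$. Then $u(t,\cdot)\le\lambda$ a.e. as soon as
$$
t\ge C_n\|u_0\|_1^{1/n}\sum_{j\ge0,\ 2^j\lambda<\|u_0\|_\infty}2^j\lambda\,D(2^j\lambda)^{-1/n},
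$$
where $C_n$ depends only on $n$.
\end{theorem}

For example, let $\varphi_i(u)=|u|^{\alpha_i}u$ with distinct $\alpha_i>0$, and let $\alpha=\sum\alpha_i$. Then $D(\lambda)=D(1)\lambda^{n+1+\alpha}$ with $D(1)>0$, and we get $\|u(t,\cdot)\|_\infty\le C(t^{-n}\|u_0\|_1)^{1/(1+\alpha)}$. For integrable data this is the $L^\infty$ estimate left open in \cite{SS}.

The assumptions of Theorems~\ref{thA} and \ref{thB} are sharp. The numbers $M^\pm(u(t,\cdot))$ do not depend on $t$, see (\ref{mean}) below, so (\ref{dec}) is possible only if $u_0$ has the uniform mean $M$. Next, take $b>0$ so small that the space of those $\xi$ for which $\xi\cdot\varphi$ is affine on $[M,M+b]$ has dimension $n-d^+(M)$. Let $\pr$ be the orthogonal projection onto this space. Then $\pr\varphi(v)=ve+e'$ on $[M,M+b]$ with constant vectors $e,e'$, and
$$
u(t,x)=M+b\,\one_{\{|\pr x-te|<1\}}
$$
is an e.s. which does not tend to $M$ even in the norm of $X$. If $d^+(M)<n$, its initial function has the uniform mean $M$. If $M=0$ and $d=d^+(0)$, it satisfies $p_\lambda(R)=O(R^d)$. The case of $d^-$ is symmetric. We note that for degenerate fluxes our theorems do not replace those of \cite{PaPer,PaPert}, where the nonlinearity condition is adapted to the periods of the data.

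All three theorems follow from a maximal inequality (Proposition~\ref{pro}) whose constant does not depend on the flux. It takes the place of the velocity averaging and De Giorgi iteration used in \cite{Si}. The proof works with maxima of translates of the solution, a device suggested by the periodic envelopes of the data in \cite{Pa}.

\section{Proof of the main results}
\subsection{Auxiliary lemmas}
Put $N=n+1$, $y=(t,x)$, $\Phi(v)=(v,\varphi(v))$, and let $\BB_R$ be the ball $|y|<R$ in $\R^N$. In this subsection and the next one $\Phi$ may be any continuous map $\R\to\R^N$, and the constants $C$ depend only on $N$.

We call $u\in L^\infty(\Omega)$ a \emph{subsolution} in an open set $\Omega\subset\R^N$ if for all $k\in\R$
$$
\mu_k:=-\div_yF_k(u)\ge0 \ \mbox{ in } \D'(\Omega), \quad \mbox{ where } F_k(u)=\Phi(\max(u,k))-\Phi(k).
$$
Thus the $\mu_k$ are Radon measures. An e.s. is a weak solution, and adding the equation to the entropy inequality shows that it is a subsolution in $\Pi$. The first lemma is known; see \cite{Si}, where it is attributed to Lions and Souganidis.

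\begin{lemma}\label{lmax}
The maximum of two subsolutions $u,w$ is a subsolution.
\end{lemma}

\begin{proof}
The field $\Psi(y,z)=\Phi(\max(u(y),w(z),k))$ has nonpositive divergence in $y$ and in $z$ separately. Test both inequalities with $f(y)\rho_\varepsilon(y-z)$, where $0\le f\in C_0^\infty(\Omega)$ and $\rho_\varepsilon\ge0$ is a mollifier. Their sum is $\iint\Psi(y,z)\cdot\nabla f(y)\rho_\varepsilon(y-z)dydz\ge0$. It remains to let $\varepsilon\to0$, using the continuity of $\Phi$.
\end{proof}

Intervals of values of $u$ are taken half-open. For $I=(k,k']$ we write
$$
\Delta I=\Phi(k')-\Phi(k), \qquad K(I)=\conv\{\Phi(v)-\Phi(w): \ v,w\in[k,k']\},
$$
and we denote by $V(I)$ the linear span of $K(I)$. Let $q=\dim V(I)$. Choose $v_1<\dots<v_q$ in $I$ so that the vectors $b_l=\Phi(v_l)-\Phi(k)$ span a parallelepiped of maximal $q$-dimensional volume. By Cramer's rule,
\begin{equation}\label{basis}
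\Phi(v)-\Phi(k)\in\Big\{\sum_{l=1}^q\gamma_lb_l: \ |\gamma_l|\le1\Big\} \quad \forall v\in I.
\end{equation}

The next lemma says that $u$ can seldom jump across an interval without either dissipating entropy or taking values inside that interval. Its proof is in the spirit of Allard's strong constancy lemma \cite{Al}.

\begin{lemma}\label{lkey}
Let $u$ be a subsolution in $\Omega$, and let $I_1,\dots,I_Q$ be disjoint subintervals of $(k_0,k_1]$, listed in increasing order. Let $s_i\in\R$, $z_0=0$, $z_i=z_{i-1}+s_i\Delta I_i$. If $A$ is measurable and $A+z_{i-1}+2Ns_iK(I_i)\subset\Omega$ for all $i$, then
\begin{multline*}
\meas\{y\in A: \ u(y)\le k_0, \ u(y+z_Q)>k_1\}\\
\le C\sum_{i=1}^Q\Big(\meas\{y\in\Omega: u(y)\in I_i\}+|s_i|\sup_{k_0\le v\le k_1}\mu_v(\Omega)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $y$ belong to the set on the left, and let $i$ be the first index with $u(y+z_i)>\sup I_i$. Then $u(y+z_{i-1})\le\sup I_i$. It therefore suffices to fix $I=(k,k']$ and $s\in\R$, and to prove that
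\begin{multline}\label{one}
\meas\{y\in\Omega': \ g(y+s\Delta I)-g(y)=1\}\\
\le C\Big(\meas\{y\in\Omega: u\in I\}+|s|\sup_{k\le v\le k'}\mu_v(\Omega)\Big),
\end{multline}
where $g=\one_{\{u>k'\}}$ and $\Omega'$ is the open set $\{y: y+2NsK(I)\subset\Omega\}$. We may assume that $q\ge1$ and that the right-hand side is finite.

Take $v_l$, $b_l$ as in (\ref{basis}) and put $\partial_l=b_l\cdot\nabla$. The field $F_k(u)-F_{v_i}(u)$ equals $0$ where $u\le k$ and equals $b_i$ where $u>k'$. By (\ref{basis}) it has the form $gb_i+\sum_lr_{il}b_l$ with $|r_{il}|\le\one_{\{u\in I\}}$. Taking the divergence, we find
\begin{equation}\label{grad}
\partial_ig=\mu_{v_i}-\mu_k-\sum_{l=1}^q\partial_lr_{il} \ \mbox{ in } \D'(\Omega), \quad i=1,\dots,q.
\end{equation}

Write $b(z)=\sum z_lb_l$ for $z\in\R^q$. Then $\Delta I=b(\gamma)$ for some $\gamma\in[-1,1]^q$. Fix $\rho\in C_0^\infty((-1,1)^q)$ with $\int\rho=1$, and define vector fields on $\R^q$ by
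$$
\kappa^0(z)=\int_0^1\frac{z\rho(z/\tau)}{\tau^{q+1}}d\tau, \qquad
\kappa(z)=\kappa^0(z)-\kappa^0(z-\gamma)+\gamma\int_0^1\rho(z-\tau\gamma)d\tau.
$$
Integrating $\frac{d}{d\tau}[\tau^{-q}\rho(z/\tau)]$ over $(0,1)$ gives $\div\kappa^0=\delta_0-\rho$. Hence $\div\kappa=\delta_0-\delta_\gamma$. The field $\kappa$ is supported in $[-2,2]^q$, and $\|\kappa\|_1\le C$. Moreover, $|\zeta||\hat\kappa(\zeta)|\le C$, because $\widehat{\kappa^0}(\zeta)=\int_0^1\widehat{z\rho}(\tau\zeta)d\tau$ and $\widehat{z\rho}$ decays rapidly.

Consider the convolution operators $T_if(y)=s\int\kappa_i(z)f(y+sb(z))dz$. Their kernels are measures supported in $2NsK(I)$, with total variation at most $C|s|$. The symbol of $T_i\partial_l$ is bounded by $\sup|\zeta||\hat\kappa(\zeta)|$, so its norm in $L^2(\R^N)$ is at most $C$. The equality $\div\kappa=\delta_0-\delta_\gamma$ and (\ref{grad}) give, in $\D'(\Omega')$,
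$$
g(\cdot+s\Delta I)-g=\sum_iT_i\partial_ig=\sum_iT_i(\mu_{v_i}-\mu_k)-\sum_{i,l}T_i\partial_lr_{il}=:w_1+w_2,
$$
where the measures and the functions $r_{il}$ are extended by zero outside $\Omega$. We have $\|w_2\|_2^2\le C\meas\{y\in\Omega:u\in I\}$. It follows that $w_1$ is a function on $\Omega'$, and $\|w_1\|_{L^1(\Omega')}\le C|s|\sup_v\mu_v(\Omega)$. Where $w_1+w_2=1$, one of the two terms is at least $1/2$. Thus (\ref{one}) follows from Chebyshev's inequality.
\end{proof}

To make the first term in Lemma~\ref{lkey} small, we need many disjoint sets of values which produce the same displacement. For a finite family $\Sigma$ of disjoint intervals put $\Delta\Sigma=\sum_{I\in\Sigma}\Delta I$. The following is a version of the Hobby--Rice theorem \cite{HR}, with the proof of Pinkus \cite{Pi}.

\begin{lemma}\label{lhalf}
A family $\Sigma$ of $Q$ disjoint intervals can be cut into two families $\Sigma',\Sigma''$, each of at most $Q+N$ intervals, with $\Delta\Sigma'=\Delta\Sigma''=\frac12\Delta\Sigma$. Hence an interval $J$ can be cut into $2^m$ families, each having at most $1+Nm$ intervals and the increment $2^{-m}\Delta J$.
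\end{lemma}

\begin{proof}
Translate the arcs $\Phi(I)$, $I\in\Sigma$, so that they join into one continuous curve $\Gamma:[0,1]\to\R^N$. For a unit vector $(z_0,\dots,z_N)$ let $\tau_{-1}=0$, $\tau_i=z_0^2+\dots+z_i^2$, and
$$
f(z)=\sum_{i=0}^N\sign z_i\,(\Gamma(\tau_i)-\Gamma(\tau_{i-1})).
$$
The map $f:S^N\to\R^N$ is continuous and odd, so it has a zero by the Borsuk--Ulam theorem. Cut at the corresponding points $\tau_0,\dots,\tau_{N-1}$ and sort the pieces by the sign of $z_i$.
\end{proof}

\begin{lemma}\label{lmod}
Let $k<k'\le S$, $J=(k,k']$ and $K((k,S])\subset\overline{\BB}_1$. Let $u\le S$ be a subsolution in $\BB_{R+\delta}$, and let $p=\meas\{y\in\BB_{R+\delta}:u>k\}$. If $0<\theta:=s/\delta<(24N)^{-3}$, then
$$
\meas\{y\in\BB_R: \ u(y)\le k, \ u(y+s\Delta J)>k'\}\le C\theta^{1/3}p.
$$
\end{lemma}

\begin{proof}
Let $\Omega=\BB_{R+\delta/2}$. For $v\ge k$ we have $|F_v(u)|\le\one_{\{u>k\}}$, so testing with a cut-off function gives $\mu_v(\Omega)\le Cp/\delta$. Choose $m$ with $\theta^{-1/3}\le2^m<2\theta^{-1/3}$, and cut $J$ into $2^m$ families by Lemma~\ref{lhalf}. For one of them, say $\{I_1,\dots,I_Q\}$,
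$$
\sum_i\meas\{y\in\Omega:u\in I_i\}\le2^{-m}p\le\theta^{1/3}p.
$$
Apply Lemma~\ref{lkey} to this family with $A=\BB_R$ and $s_i=2^ms$, so that $z_Q=s\Delta J$. Since $Q\le1+Nm\le N2^m$, we have
$$
\sum_i s_i+2N2^ms\le3N4^ms\le12N\theta^{1/3}\delta<\delta/2.
$$
This verifies the inclusions required in Lemma~\ref{lkey}. It also bounds the dissipation terms there by $C\theta^{1/3}p$.
\end{proof}

\subsection{The maximal inequality}
Given $I=(k_0,k_1]$, take $v_1<\dots<v_q$ as in (\ref{basis}), and put $v_0=k_0$, $J_l=(v_{l-1},v_l]$. The vectors $\Delta J_l$ form a basis of $V(I)$ with the same volume as the basis $b_l$. Define
$$
P=P(I)=\Big\{\sum_{l=1}^q\sigma_l\Delta J_l: \ 0\le\sigma_l\le c\Big\},
$$
where $c=c(N)\le1/(2N)$ is fixed in the proof below. If $q=N$, then (\ref{basis}) gives
\begin{equation}\label{vol}
\meas P\ge(c/2)^N\meas\conv\Phi([k_0,k_1])>0.
\end{equation}

\begin{proposition}\label{pro}
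Let $k_0<k_1\le S$, and let $E$ be an open ellipsoid centered at $0$ and containing $K((k_0,S])$. Let $r>0$, and let $u\le S$ be a subsolution in $y_0+2rE$. Then for every finite set $H\subset rP$
$$
\meas\{y\in y_0+rE: \ \max_{h\in H}u(y+h)>k_1\}\le2\meas\{y\in y_0+2rE: \ u(y)>k_0\}.
$$
\end{proposition}

\begin{proof}
If $E=\mathcal L\BB_1$ with $\mathcal L$ linear, then $u(y_0+r\mathcal Ly)$ is a subsolution for the curve $\mathcal L^{-1}\Phi$. So we may assume that $y_0=0$, $r=1$, $E=\BB_1$. Since translations are continuous in $L^1$, it suffices to treat, for each integer $m\ge 1$, the set
$$
H=\Big\{c\sum_{l=1}^q\sum_{j=1}^m\varepsilon_{lj}2^{-j}\Delta J_l: \ \varepsilon_{lj}\in\{0,1\}\Big\}.
$$

We cut each $J_l$ using Lemma~\ref{lhalf}. At the $i$-th stage we halve what remains of $J_l$, keep one half for the later stages, and halve the other one into two families $\Sigma_{l,2i-1}$, $\Sigma_{l,2i}$. This yields disjoint families $\Sigma_{lj}$, each of at most $3Nj$ intervals, with
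$$
\Delta\Sigma_{lj}=2^{-m_j}\Delta J_l, \qquad m_j=\lceil j/2\rceil+1.
$$
To each interval $I'\in\Sigma_{lj}$, $j\le m$, we assign
$$
s(I')=c2^{m_j-j}, \quad h(I')=s(I')\Delta I', \quad \delta(I')=\frac1{6N^2j^3}, \quad \theta(I')=\frac{s(I')}{\delta(I')}.
$$
The vectors $h(I')$, $I'\in\Sigma_{lj}$, add up to $c2^{-j}\Delta J_l$. Hence every element of $H$ is a sum of some of the vectors $h(I')$. Furthermore, $\sum\delta(I')<1$ and $\theta(I')\le24N^2cj^32^{-j/2}$. We can therefore fix $c=c(N)$ so that, for every $m$, all $\theta(I')$ are admissible in Lemma~\ref{lmod} and $\prod(1+C\theta(I')^{1/3})\le2$, with $C$ from that lemma.

List all these intervals in increasing order as $I_1,\dots,I_Q$. Put $w_0=u$, $R_0=2$, and
$$
R_i=R_{i-1}-\delta(I_i), \qquad w_i(y)=\max\big(w_{i-1}(y),w_{i-1}(y+h(I_i))\big).
$$
Since $|h(I_i)|\le\delta(I_i)$, Lemma~\ref{lmax} shows that $w_i\le S$ is a subsolution in $\BB_{R_i}$. Let
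$$
p_0=\meas\{y\in\BB_2:u>k_0\}, \qquad p_i=\meas\{y\in\BB_{R_i}:w_i>\sup I_i\}.
$$
Suppose that $w_i(y)>\sup I_i$. Then either $w_{i-1}(y)>\inf I_i$, or else $w_{i-1}(y)\le\inf I_i$ and $w_{i-1}(y+h(I_i))>\sup I_i$. The set $\{y\in\BB_{R_{i-1}}:w_{i-1}>\inf I_i\}$ has measure at most $p_{i-1}$. Hence Lemma~\ref{lmod}, applied to $w_{i-1}$, gives
$$
p_i\le(1+C\theta(I_i)^{1/3})p_{i-1},
$$
and so $p_Q\le2p_0$. This proves the claim, because $R_Q>1$, $\sup I_Q\le k_1$ and $w_Q\ge\max_{h\in H}u(\cdot+h)$.
\end{proof}

\begin{corollary}\label{cor}
Assume in addition that $V((k_0,k_1])=\R^N$. If
$$
\meas\{y\in y_0+2rE: \ u>k_0\}\le\tfrac18r^N\meas P,
$$
then $u\le k_1$ a.e. in $y_0+\frac r2E$.
\end{corollary}

\begin{proof}
Otherwise, by the Lebesgue density theorem, $y_0+\frac r2E$ contains open coordinate cubes of arbitrarily small side $\varepsilon$ whose intersection $Z$ with $\{u>k_1\}$ has measure at least $\varepsilon^N/2$. Let $H=rP\cap\varepsilon\Z^N$. The sets $Z-h$, $h\in H$, are disjoint, and they lie in $y_0+rE$ since $P\subset\frac12E$. Proposition~\ref{pro} gives $\frac12\varepsilon^N\#H\le\frac14r^N\meas P$. But $\varepsilon^N\#H\to r^N\meas P>0$ as $\varepsilon\to0$, a contradiction.
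\end{proof}

\subsection{Proof of Theorem~\ref{thA}}
From now on $u$ is an e.s. of (\ref{1}), $C_0=\|u\|_\infty$, and the constants may depend on $\varphi$, $C_0$ and the chosen levels. We write $u(t)$ for $u(t,\cdot)$. Since $-u$ is an e.s. for the flux $-\varphi(-v)$, it is enough to prove upper bounds.

A vector $(\tau,\xi)$ is orthogonal to $V(I)$ exactly when $\tau v+\xi\cdot\varphi(v)$ is constant on $I$. Since $V(I)$ is spanned by finitely many chords, we conclude that
\begin{equation}\label{win}
\begin{array}{c}
\mbox{for every } \delta>0 \mbox{ there is } [k_0,k_1]\subset(M,M+\delta)\\
\mbox{such that } \dim V((k_0,k_1])\ge d^+(M)+1.
\end{array}
\end{equation}
By the continuity of $u$ in time, for $0\le t_1<t_2$ and $0\le\chi\in C_0^1(\R^n)$ we have
\begin{multline}\label{bal}
\int(u(t_2)-v)^+\chi\,dx+\int_{\{t_1<t<t_2\}}\chi\,d\mu_v\\
=\int(u(t_1)-v)^+\chi\,dx+\int_{t_1}^{t_2}\!\!\int\one_{\{u>v\}}(\varphi(u)-\varphi(v))\cdot\nabla\chi\,dxdt.
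\end{multline}
Take here $v=-C_0$, for which $\mu_v=0$, and let $\chi$ cut off $B_R(x)$ within a layer of width $1$. We get
\begin{equation}\label{mean}
\Big|\frac1{|B_R|}\int_{B_R(x)}(u(t)-u_0)dz\Big|\le\frac{C(1+t)}R, \quad R\ge1.
\end{equation}

The next lemma is a substitute for the finite speed of propagation. Let
$$
p(t,k,R)=\sup_x\meas\{z\in B_R(x): \ u(t,z)>k\}.
$$

\begin{lemma}\label{lloc}
Let $k\ge-C_0$ and $\lambda>0$. There is a constant $C$ such that $p(t,k+\lambda,T)\le Cp(t_0,k,T)$ for all $t_0\ge0$, $T>0$ and $t\in[t_0,t_0+T]$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the diameter of $\varphi([-C_0,C_0])$ and $L=1+4\Lambda/\lambda$. For $j\ge1$ put
$$
k_j=k+\lambda/j, \qquad R_j=Lj^3T, \qquad \beta_j=\sup_{t_0\le t\le t_0+T}p(t,k_j,R_j).
$$
Use (\ref{bal}) with $v=k_{j+1}$ and a function $0\le\chi\le1$ which equals $1$ on $B_{R_j}(x)$, is supported in $B_{R_{j+1}}(x)$, and satisfies $|\nabla\chi|\le2/(LTj(j+1))$. We obtain
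$$
\frac{\lambda\beta_j}{j(j+1)}\le2C_0\,p(t_0,k,R_{j+1})+\frac{2\Lambda\beta_{j+1}}{Lj(j+1)}.
$$
Covering a ball of radius $R_{j+1}$ by balls of radius $T$, we deduce that
$$
\beta_j\le Cj^{3n+2}p(t_0,k,T)+\beta_{j+1}/2.
$$
Since $\beta_j\le|B_{R_j}|=O(j^{3n})$, iteration gives $\beta_1\le Cp(t_0,k,T)$.
\end{proof}

In particular, $\esssup u(t)$ does not increase, and $C_0=\|u_0\|_\infty$. We now prove decay in the mean. As in the periodic case \cite{ChP}, we use the fact that little entropy is dissipated at late times.

\begin{lemma}\label{lmean}
Let $M=M^+(u_0)$ and $d^+(M)=n$. Then $\inf\limits_{t>0}M^+((u(t)-k)^+)=0$ for every $k>M$.
\end{lemma}

\begin{proof}
Suppose that the infimum is positive; then $k<C_0$. Choose balls $G_j=B_{\rho_j}(x_j)$ with $\rho_j\ge j^2$ such that the averages
$$
a_j(t,v)=\frac1{|G_j|}\int_{G_j}(u(t)-v)^+dx
$$
satisfy $\inf_ja_j(j,k)>0$. By (\ref{bal}), for $|v|\le C_0$ and $0\le b\le\rho_j$,
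\begin{equation}\label{diss}
0\le\frac{\mu_v((t_1,t_2)\times B_{\rho_j+b}(x_j))}{|G_j|}\le a_j(t_1,v)-a_j(t_2,v)+\frac{C(1+b+t_2)}{\rho_j}.
\end{equation}
Taking $t_2=j$ and $b=0$, we find $\alpha>0$ such that for all large $j$
\begin{equation}\label{high}
\meas\{x\in G_j: \ u(t,x)>k\}\ge\alpha|G_j|, \quad 0\le t\le j.
\end{equation}
The functions $a_j(t,\cdot)$ are $1$-Lipschitz. After passing to a subsequence, they converge uniformly on $[-C_0,C_0]$ for every integer $t$. By (\ref{diss}) the limits $a(t,\cdot)$ are nonincreasing in $t$, and so they converge uniformly as $t\to\infty$. Using (\ref{diss}) again, we obtain numbers $\omega(\tau)$, tending to $0$ as $\tau\to\infty$, such that for all integers $0<\tau<T$ and all $b\ge0$
\begin{equation}\label{small}
\limsup_{j\to\infty}\ |G_j|^{-1}\sup_{|v|\le C_0}\mu_v((\tau,T)\times B_{\rho_j+b}(x_j))\le\omega(\tau).
\end{equation}

By (\ref{win}) there are $k_0\in(M,k)$ and disjoint intervals $J_0,J_1,\dots,J_N\subset(k_0,k]$, in increasing order, such that $\Delta J_1,\dots,\Delta J_N$ is a basis of $\R^N$. By (\ref{mean}) we can fix $L$ so that, for all large $\tau$ and all $t\le3\tau$, the average of $u(t)$ over any ball of radius $L\tau$ is at most $(M+k_0)/2$. Since $|u|\le C_0$, for such $\tau$, $t$ and every $x$
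\begin{equation}\label{low}
\meas\{z\in B_{L\tau}(x): \ u(t,z)\le k_0\}\ge\alpha'|B_{L\tau}|, \qquad \alpha'=\frac{k_0-M}{4C_0}.
\end{equation}
We shall connect the points in (\ref{low}) with those in (\ref{high}) by means of Lemma~\ref{lkey}.

Let $\tau$ be a large integer. For $|x'|<L\tau$ write $(0,x')=\sum_{l=1}^N\sigma_l\Delta J_l$. Then $\sum_{l=1}^N|\sigma_l||J_l|\le C_1\tau$, with an integer $C_1$ independent of $\tau$ and $x'$. Put
$$
\sigma_0=C_1\tau/|J_0|, \quad h(x')=\sigma_0\Delta J_0+(0,x'), \quad A=(2\tau,3\tau)\times B_{\rho_j+L\tau}(x_j).
$$
Fix an integer $m$. Cut each $J_l$, $0\le l\le N$, into $2^m$ families with increments $2^{-m}\Delta J_l$. Subdivide their intervals further, so that $2N2^mC_1|I|\le|J_l|$ for each interval $I\subset J_l$. The total number $Q_m$ of intervals does not depend on $\tau$, $j$ or $x'$.

Now select one family in each $J_l$, and give its intervals the coefficient $s_i=2^m\sigma_l$. In the notation of Lemma~\ref{lkey}, the last point $z_Q$ is then $h(x')$. The time component of $\Delta I$ is $|I|$, and the intervals in $J_0$ come first. Hence the time components of all $z_i$ lie in $[0,2C_1\tau]$, while on each set $2Ns_iK(I_i)$ we have $|t|\le\tau$. So, for any selection, the inclusions of Lemma~\ref{lkey} hold with
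$$
\Omega=(\tau,(2C_1+4)\tau)\times B_{\rho_j+b}(x_j),
$$
where $b$ depends on $m$ and $\tau$ but not on $j$ or $x'$. In each $J_l$ we select a family in which $u$ takes its values on at most a fraction $2^{-m}$ of $\Omega$. Lemma~\ref{lkey} and (\ref{small}) then give, as $j\to\infty$ and uniformly in $x'$,
\begin{multline}\label{up}
\meas\{y\in A: \ u(y)\le k_0, \ u(y+h(x'))>k\}\\
\le C_2\tau|G_j|\big(2^{-m}+2^mQ_m\omega(\tau)+o(1)\big),
\end{multline}
where $C_2$ is independent of $m$ and $\tau$.

On the other hand, let $Z$ be the set of points $z\in\sigma_0\Delta J_0+(2\tau,3\tau)\times G_j$ at which $u(z)>k$. By (\ref{high}), $\meas Z\ge(\alpha-o(1))\tau|G_j|$. For $z\in Z$ the point $y=z-h(x')$ lies in $A$, and by (\ref{low}) it satisfies $u(y)\le k_0$ for at least a fraction $\alpha'$ of all $x'$. Averaging (\ref{up}) over $x'$ and letting $j\to\infty$, we arrive at
$$
\alpha\alpha'\le C_2\big(2^{-m}+2^mQ_m\omega(\tau)\big).
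$$
This is false if we take first $m$ and then $\tau$ sufficiently large.
\end{proof}

We can now finish the proof of the theorem. Let $M=M^+(u_0)$, $d^+(M)=n$ and $\lambda>0$. By (\ref{win}) there are $M<k<k_0<k_1<M+\lambda$ with $V((k_0,k_1])=\R^N$. Let $\varepsilon>0$. Lemma~\ref{lmean}, applied at a level between $M$ and $k$, and Chebyshev's inequality give a time $t_0$ such that $p(t_0,k,T)\le\varepsilon T^n$ for all large $T$. By Lemma~\ref{lloc},
$$
p(t,k_0,T)\le C\varepsilon T^n \quad \mbox{ for } t_0\le t\le t_0+T,
$$
with $C$ independent of $\varepsilon$. Put $S=\max(C_0,k_1)$ and fix a ball $E=\BB_\ell$ containing $K((k_0,S])$. Let $y_0=(t_0+T/2,x)$ and $r=T/(4\ell)$. Then $y_0+2rE$ is a ball of radius $T/2$, in which the set $\{u>k_0\}$ has measure at most $C\varepsilon T^N$. If $\varepsilon$ was chosen small enough, Corollary~\ref{cor} shows that $u\le k_1$ a.e. near $y_0$.

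Since $x$ and the large number $T$ are arbitrary, $\esssup u(t)<M+\lambda$ for all large $t$. Conversely, $\esssup u(t)\ge M^+(u(t))=M$ by (\ref{mean}). This proves Theorem~\ref{thA}.

\subsection{Proof of Theorem~\ref{thB}}
By (\ref{win}) we can choose $0<\lambda'<k_0<k_1<\lambda$ with $\dim V((k_0,k_1])\ge d+1$. Take $S$ and $E=\BB_\ell$ as above. For $y_0=(t,x)$ with $t>1$, let $Z$ be the part of $(t-1,t)\times B_2(x)$ where $u>k_1$. Use (\ref{bal}) with $v=k_1$, $t_2=t$ and a function $\chi$ equal to $1$ on $B_1(x)$ and supported in $B_2(x)$. Averaging over $t_1\in(t-1,t)$, we obtain
$$
\int_{B_1(x)}(u(t)-k_1)^+dz\le C\meas Z.
$$
Put $r=t/(2\ell)$. For large $t$ the parallelepiped $rP$, whose dimension is at least $d+1$, contains a set $H$ of at least $t^{d+1}/C$ points at mutual distances at least $5$. The sets $Z-h$, $h\in H$, are disjoint, and for large $t$ they lie in $y_0+rE$. Moreover, $y_0+2rE\subset(0,2t)\times B_t(x)$. By Proposition~\ref{pro} and Lemma~\ref{lloc},
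$$
t^{d+1}\meas Z\le Ct\sup_{0\le\tau\le2t}p(\tau,k_0,2t)\le Ct\,p(0,\lambda',2t)\le Ct\,p_{\lambda'}(t).
$$
Thus $\|(u(t)-\lambda)^+\|_X\le Ct^{-d}p_{\lambda'}(t)$. The same argument applies to $-u$, and we keep the smaller of the two values of $\lambda'$. The last assertion of the theorem follows from the inequality $\|u(t)\|_X\le\lambda|B_1|+\|(|u(t)|-\lambda)^+\|_X$.

\subsection{Proof of Theorem~\ref{thC}}
Letting $T\to\infty$ in Lemma~\ref{lloc}, we see that $\meas\{u(t)>v\}$ is bounded in $t$ for each $v>0$. We may therefore let $\chi\to1$ in (\ref{bal}), which gives $\int(u(t)-v)^+dx\le\|u_0\|_1$. Letting $v\to0$, we get
$$
\meas\{u(t)>\lambda/2\}\le2\|u_0\|_1/\lambda \quad \forall t,\lambda>0.
$$
Suppose that $D(\lambda)>0$ and that $u\le2\lambda$ for $t\ge t_0$. Take $k_0=\lambda/2$, $k_1=\lambda$, $S=2\lambda$, and
$$
E=\{(t,x): \ t^2/(2\lambda)^2+|x|^2/b^2<1\},
$$
with $b$ so large that $K((k_0,S])\subset E$. Let $y_0=(t,x)$ with $t\ge t_0+4r\lambda$. Then $y_0+2rE$ lies in a slab of thickness $8r\lambda$ after the time $t_0$. Hence the part of this ellipsoid where $u>k_0$ has measure at most $16r\|u_0\|_1$. By (\ref{vol}), Corollary~\ref{cor} applies if $r^n=128(2/c)^N\|u_0\|_1/D(\lambda)$. Therefore
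$$
u(t)\le\lambda \quad \mbox{ for } \ t\ge t_0+C_n\lambda\|u_0\|_1^{1/n}D(\lambda)^{-1/n}.
$$
To obtain the theorem, apply this successively with $2^j\lambda$ in place of $\lambda$, starting from the largest $j$ for which $2^j\lambda<\|u_0\|_\infty$ and ending with $j=0$.

\begin{remark}
Corollary~\ref{cor} also has a local consequence. Suppose that $\xi\cdot\varphi$ is affine on no interval for any $\xi\ne0$. Then the essential oscillation of an e.s. tends to zero at every point where its mean oscillation does. Indeed, fix $\varepsilon>0$ and apply the corollary to $u$ and $-u$ with the finitely many relevant intervals $(i\varepsilon,(i+1)\varepsilon]$. If the mean oscillation of $u$ over a ball is small enough, then $u$ differs from its average by at most $3\varepsilon$ in the concentric ball of a quarter of the radius. Thus, in the setting of \cite{DOW}, where the mean oscillation is shown to vanish outside the jump set, e.s. are continuous outside this set. This was proved in \cite{Si} under condition (\ref{pow}); see \cite{AMT} for a discussion of the question without that condition.
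\end{remark}

\end{document}
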